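\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fgfModR}{\mathbf{fgfMod}_R}
\newcommand{\fgModR}{\mathbf{fgMod}_R}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Topological Noetherianity via a basis theorem]{Topological Noetherianity of polynomial functors via a basis theorem of Ritt--Raudenbush type}
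\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bik, Danelon and Draisma proved that finite-degree polynomial functors over a commutative ring with Noetherian spectrum are topologically Noetherian. We give a short, self-contained proof of their theorem in its full generality.

Bidiagonal matrices act on the entries of tensors through the elementary symmetric polynomials. This makes the coordinate ring of a space of infinite tensors resemble a ring of differential polynomials in finitely many indeterminates. We adapt the classical proof of the Ritt--Raudenbush basis theorem to this ring, in every characteristic. The only finiteness theorem that we invoke is Dickson's lemma.
\end{abstract}

\maketitle

\section{Introduction and main theorem}

\subsection{Summary}
Tensor powers, symmetric powers and exterior powers are examples of polynomial functors: they turn a linear map $\phi\colon U\to V$ into a linear map $P(\phi)\colon P(U)\to P(V)$ that depends polynomially on $\phi$. A closed subset of the associated space $\bA_P$ consists of Zariski-closed subsets of all the $P(V)$ that are respected by all the maps $P(\phi)$. Draisma \cite{draisma} showed that over an infinite field such subsets satisfy the descending chain condition. Bik, Danelon and Draisma extended this as follows. Here $\fgModR$ is the category of finitely generated $R$-modules and $\fgfModR$ is the subcategory of free ones; the remaining definitions are in \S\ref{ssec:Functors}.

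\begin{thm}[{\cite[Theorem 2]{bdd}}]\label{thm:Main}
Suppose that $R$ is a commutative ring with $\Spec(R)$ Noetherian, and that $P\colon\fgfModR\to\fgModR$ is a polynomial functor of finite degree. Then the closed subsets of $\bA_P$ satisfy the descending chain condition.
\end{thm}

The proof in \cite{bdd} is a nested induction on the base ring, the functor, a projection of the closed subset, and the degree of an equation. It takes the key lemmas of \cite{draisma} as input and spreads them out over $\Spec(R)$. This requires Schur algebras, generic freeness and generic irreducibility of functors, and finite extensions of the base ring.

The proof below needs none of this. We fix a single ring $A$ and embed the poset of closed subsets of $\bA_P$, order reversed, into a poset of ideals of $A$. The chain condition for the latter is a statement of commutative algebra in which no functors occur.

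\begin{thm}\label{thm:Basis}
Suppose that $\Spec(R)$ is Noetherian. Let $M$ be a finitely generated module over the polynomial ring $R[e_1,\ldots,e_d]$, and let $A=\Sym_R(M)$. Let $\sigma\colon A\to A[s]$ be the $R$-algebra homomorphism with
\begin{equation}\label{eq:Sigma}
\sigma(v)=v+(e_1v)s+\cdots+(e_dv)s^d\qquad\text{for }v\in M.
\end{equation}
Then the radical ideals $I\subseteq A$ with $\sigma(I)\subseteq I[s]$ satisfy the ascending chain condition.
\end{thm}

\subsection{Structure of the paper}
Section~\ref{sec:Prelim} contains the definitions and a standard reduction to prime ideals. In Section~\ref{sec:Basis} we prove Theorem~\ref{thm:Basis}; its core is the leading-term computation in Lemma~\ref{lm:Leading}. In Section~\ref{sec:Proof} we deduce Theorem~\ref{thm:Main}. We end with two by-products: triangular matrices already suffice for Noetherianity, and the specialisation statement that is carried through the induction in \cite{bdd} becomes a corollary.

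\subsection{A motivating example}
Take $P(V)=V\otimes V$, and let $x_{ij}$, for $i,j\geq0$, be the entries of an infinite matrix. Add to every row $s$ times the next row, and then do the same for the columns. This is the substitution
\[
x_{ij}\mapsto x_{ij}+(x_{i+1,j}+x_{i,j+1})s+x_{i+1,j+1}s^2 .
\]
If we identify $x_{ij}$ with $t_1^it_2^j\in M:=R[t_1,t_2]$, then it becomes multiplication by $(1+st_1)(1+st_2)=1+e_1s+e_2s^2$. Moreover, $M$ is a free module over $R[e_1,e_2]$ with basis $1,t_1$. So we are in the setting of Theorem~\ref{thm:Basis}.

Over a field of characteristic zero we may replace $e_1,e_2$ by the power sums $t_1+t_2$ and $t_1^2+t_2^2$. Then $\Sym_R(M)$ is the ring of differential polynomials in $x_{00},x_{10}$ for the commuting derivations
\[
\delta_k(x_{ij})=x_{i+k,j}+x_{i,j+k},\qquad k=1,2,
\]
and the classical basis theorem for radical differential ideals applies. In characteristic $p$, this route is closed for tensors of order $p$. Indeed, all power sums vanish on the line $t_1=\cdots=t_p$, so $R[t_1,\ldots,t_p]$ is not finite over the ring that they generate. This is why we work with $\sigma$ instead of derivations.

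\subsection{Further relations to the literature}
The closest earlier work is \cite{draisma,bdd}. Variants of the shift-and-embed method of \cite{draisma} also underlie \cite{bdr,cddef,bds}, where they yield structural results that we do not address. We share one idea with that method: differentiating an equation of minimal degree lets one solve for Frobenius powers of coordinates. Ganapathy \cite{ganapathy} has shown that the chain condition can fail for non-radical equivariant ideals.

Our proof of Theorem~\ref{thm:Basis} follows the plan of the basis theorem of Ritt and Raudenbush \cite{raudenbush,ritt}, as developed by Kolchin \cite{kolchin}. Rankings, separants and the passage to a maximal counterexample all come from there. In particular, Lemmas~\ref{lm:Colon} and~\ref{lm:Criterion} are standard in that theory; see \cite[\S2.3]{burton} for an abstract form of the latter. There are related basis theorems for derivations in positive characteristic \cite{kolchin42,seidenberg}, for Poisson ideals \cite{leon-sierra}, and for commuting generalised Hasse--Schmidt operators in characteristic zero \cite{burton}.

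Finiteness of a polynomial ring over its symmetric polynomials has been used to prove Noetherianity of tensor modules over Lie algebras of vector fields \cite{fkk}. Lemma~\ref{lm:Surjective} is a form of the known fact that polynomial functors are quotients of sums of divided power functors $V\mapsto\Gamma^j\Hom(R^d,V)$; see \cite{friedlander-suslin}. What appears to be new is the link between polynomial functors and differential basis theorems, together with Theorem~\ref{thm:Basis} in arbitrary characteristic. No result from the works just cited is assumed in our proofs.

\section{Preliminaries}\label{sec:Prelim}

Rings and algebras are commutative and unital, and tensor products are over $R$. An $R$-domain is an $R$-algebra that is a domain. We use \emph{Dickson's lemma}: every subset of $\ZZ_{\geq0}^k$ has finitely many minimal elements in the componentwise order.

\subsection{Polynomial functors and closed subsets}\label{ssec:Functors}
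The definitions here are those of \cite{bdd}. A \emph{polynomial law} $f\colon N\to N'$ between $R$-modules is a family of maps $f_B\colon B\otimes N\to B\otimes N'$ that is natural in the $R$-algebra $B$. A \emph{polynomial functor} $P\colon\fgfModR\to\fgModR$ of degree at most $d$ is given by finitely generated modules $P(V)$ and polynomial laws $\Hom(U,V)\to\Hom(P(U),P(V))$ of degree at most $d$ that respect identities and composition. We need only two consequences of this definition.
\begin{itemize}
\item[(P1)] Every $n'\times n$ matrix $\phi$ over an $R$-algebra $B$ induces a $B$-linear map $P(\phi)\colon B\otimes P(R^n)\to B\otimes P(R^{n'})$. This is compatible with identity matrices, matrix products, and $R$-algebra homomorphisms $B\to B'$.
\item[(P2)] If every entry of $\phi$ is a variable or zero, and $z\in P(R^n)$, then $P(\phi)z$ is a polynomial of degree at most $d$ in these variables, with coefficients in $P(R^{n'})$.
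\end{itemize}

\begin{de}\label{de:Closed}
A \emph{closed subset} $X$ of $\bA_P$ consists of subsets $X(R^n)(D)\subseteq D\otimes P(R^n)$, for all $n\geq0$ and all $R$-domains $D$, subject to two conditions.
\begin{enumerate}
\item For each $n$ there is a set $S_n$ of polynomial laws $P(R^n)\to R$ such that, for all $D$, the set $X(R^n)(D)$ is the common zero set of the $f_D$ with $f\in S_n$.
\item For each $n'\times n$ matrix $\phi$ over $D$, the map $P(\phi)$ sends $X(R^n)(D)$ into $X(R^{n'})(D)$.
\end{enumerate}
\end{de}

In \cite{bdd}, $X$ is specified on all $V\in\fgfModR$. This amounts to the same, since every such $V$ is isomorphic to some $R^n$.

\subsection{Stable ideals}\label{ssec:Stable}
Let $A$ be a ring and $\sigma\colon A\to A[s]$ a ring homomorphism such that $\sigma(f)$ has constant term $f$ for all $f\in A$. Call an ideal $I$ \emph{stable} if $\sigma(I)\subseteq I[s]$. For $F\subseteq A$, let $\gen{F}$ be the smallest \emph{radical} stable ideal containing $F$. If $F$ is finite, then we call it a \emph{finite basis} of $\gen F$. Directed unions of radical stable ideals are radical and stable. Hence every element of $\gen F$ lies in $\gen{F_0}$ for some finite $F_0\subseteq F$.

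\begin{lm}\label{lm:Colon}
If $I$ is a radical stable ideal and $S\subseteq A$, then the ideal $(I:S)=\{b\in A\mid bS\subseteq I\}$ is radical and stable.
\end{lm}

\begin{proof}
Since $I$ is radical, $(I:S)$ is the intersection of the primes $\fq$ that contain $I$ but not $S$. In particular, it is radical. Take such a prime $\fq$, an element $a\in S\setminus\fq$, and $b\in(I:S)$. The prime ideal $\fq[s]$ contains $\sigma(a)\sigma(b)$. It does not contain $\sigma(a)$, whose constant term is $a$. So it contains $\sigma(b)$.
\end{proof}

\begin{lm}\label{lm:Criterion}
Assume that for every stable prime ideal $\fp$ there are a finite set $F\subseteq\fp$ and an element $h\notin\fp$ with $h\fp\subseteq\gen F$. Then the radical stable ideals satisfy the ascending chain condition.
\end{lm}

\begin{proof}
It suffices to show that every radical stable ideal has a finite basis. If not, then by Zorn's lemma there is a maximal one, $I$, without a finite basis. Note that $I\neq A=\gen1$. For every $a\notin I$ the ideal $\gen{I\cup\{a\}}$ has a finite basis, so there is a finite set $G_a\subseteq I$ with $I\subseteq\gen{G_a\cup\{a\}}$.

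We claim that $hI\subseteq\gen F$ for some finite $F\subseteq I$ and some $h\notin I$. If $I$ is prime, this is the assumption. Otherwise, choose $h,a\notin I$ with $ha\in I$, and put $F:=G_a\cup\{ha\}$. Then $(\gen F:h)$ contains $G_a$ and $a$, so by Lemma~\ref{lm:Colon} it contains $I$. This proves the claim.

Now let $J:=\gen{F\cup G_h}\subseteq I$. The ideal $(J:I)$ contains $G_h$ and $h$, so it too contains $I$. Thus $I^2\subseteq J$. As $J$ is radical, $I=J$, a contradiction.
\end{proof}

\section{The basis theorem}\label{sec:Basis}

\subsection{Ordering the variables}
Until \S\ref{ssec:ProofBasis}, we assume that $R$ is a domain and that $M$ is a free $R[e_1,\ldots,e_d]$-module with basis $x_1,\ldots,x_m$. Let $p$ be the characteristic of $R$ if that is positive, and let $p=1$ otherwise. The letter $q$ always denotes a power of $p$, possibly $1$, so that raising to the $q$-th power is additive in every $R$-algebra.

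Let $\Theta$ be the set of monomials in $e_1,\ldots,e_d$, and put $e_0:=1$. Then $A=\Sym_R(M)$ is the polynomial ring over $R$ in the \emph{variables} $\theta x_i$, where $\theta\in\Theta$. We equip it with the homomorphism $\sigma$ from \eqref{eq:Sigma}. Give $e_j$ \emph{weight} $j$, write $|\theta|$ for the resulting weight of a monomial $\theta$, and set $|\theta x_i|:=|\theta|$. There are only finitely many monomials of each weight.

Order the variables $\theta x_i$ first by weight, then lexicographically by the exponent vector of $\theta$, and then by $i$. This is a well-order, and $v<u$ implies $\theta v<\theta u$ for all $\theta\in\Theta$. We write $A_{<v}$ for the $R$-subalgebra generated by the variables smaller than $v$.

\subsection{Differentiating an equation}
A single equation lets us solve for almost all ``derivatives'' $\theta u$ of one of its variables, always with the same denominator.

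\begin{lm}\label{lm:Leading}
Let $f\in A\setminus R$. There are a variable $u$ occurring in $f$, a power $q$ of $p$, and a nonzero $h\in A$ such that
\begin{equation}\label{eq:Solve}
h\cdot(\theta u)^q\in\gen f+A_{<\theta u}\qquad\text{for all but finitely many }\theta\in\Theta.
\end{equation}
Moreover, $h$ can be chosen to have smaller total degree than $f$ and to involve only variables that occur in $f$.
\end{lm}

\begin{proof}
For $g\in A$, let $g^{[q]}$ be the result of replacing each variable by its $q$-th power. Write $f=g^{[q]}$ with $q$ as large as possible. Then some partial derivative of $g$ is nonzero. Let $u$ be the largest variable with $\partial g/\partial u\neq0$, and put
\[
h:=(\partial g/\partial u)^{[q]}.
\]
Only \eqref{eq:Solve} needs proof. Let $w$ be the largest weight of a variable in $g$. We prove the membership in \eqref{eq:Solve} for all $\theta$ with $|\theta|>2w$.

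For a tuple $a\in\{0,\ldots,d\}^r$, write $e_a:=e_{a_1}\cdots e_{a_r}$ and $s^a:=s_1^{a_1}\cdots s_r^{a_r}$. Choose $r\geq1$ and $b\in\{1,\ldots,d\}^r$ with $\theta=e_b$. Apply $\sigma$ a total of $r$ times, each time coefficientwise and with a new indeterminate. This gives an $R$-algebra homomorphism $\sigma_r\colon A\to A[s_1,\ldots,s_r]$, and all coefficients of $\sigma_r(f)$ lie in $\gen f$. For each variable $v$ we have
\[
\sigma_r(v)=\sum_a(e_av)s^a\qquad\text{and}\qquad\sigma_r(v^q)=\sum_a(e_av)^qs^{qa}.
\]
Hence, if $c$ is the coefficient of $s^b$ in $\sigma_r(g)$, then $c^{[q]}$ is the coefficient of $s^{qb}$ in $\sigma_r(f)$ and lies in $\gen f$. So it suffices to show that
\begin{equation}\label{eq:Coefficient}
c\in(\partial g/\partial u)\cdot\theta u+A_{<\theta u}.
\end{equation}

We compute modulo $s_1^{b_1+1},\ldots,s_r^{b_r+1}$, so that only the monomials $s^a$ with $a\leq b$ componentwise survive. Call an expression \emph{low} if its surviving coefficients lie in $A_{<\theta u}$. Low expressions form an $R$-subalgebra. If $a\leq b$ and $a\neq b$, then $|e_a|<|\theta|$. We now consider the variables occurring in $g$.
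\begin{itemize}
\item If $v<u$, then $e_av\leq\theta v<\theta u$ for all $a\leq b$. So $\sigma_r(v)$ is low.
\item We have $\sigma_r(u)=u'+(\theta u)s^b$, where $u'$ is low and has constant term $u$.
\item If $v>u$, then $\partial g/\partial v=0$. So $p\geq2$, and $v$ occurs in $g$ only through $v^p$. The surviving terms of $\sigma_r(v^p)=\sum_a(e_av)^ps^{pa}$ have $pa\leq b$, and therefore
\[
|e_av|\leq|\theta|/2+w<|\theta|\leq|\theta u|.
\]
So $\sigma_r(v^p)$ is low.
\end{itemize}
Write $g=\sum_kg_ku^k$, where the $g_k$ do not involve $u$. By the first and third items, each $\sigma_r(g_k)$ is low. Every $s_i$ annihilates $s^b$, so the second item gives
\[
\sigma_r(g)=\sum_k\sigma_r(g_k)(u')^k+\Big(\sum_{k\geq1}kg_ku^{k-1}\Big)(\theta u)s^b.
\]
The first sum is low, and \eqref{eq:Coefficient} follows.
\end{proof}

\begin{ex}
In positive characteristic, $u$ need not be the largest variable in $f$. Take $d=1$ and $f=x_1+x_2^p$. Then $u=x_1$ and $h=q=1$, and the coefficient of $s_1\cdots s_r$ in $\sigma_r(f)$ is the variable $e_1^rx_1$.
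\end{ex}

\subsection{Stable prime ideals}

\begin{prop}\label{prop:Prime}
Let $\fp\subseteq A$ be a stable prime ideal with $\fp\cap R=0$. Then there are a finite set $F\subseteq\fp$ and an element $h\notin\fp$ with $h\fp\subseteq\gen F$.
\end{prop}

\begin{proof}
Let $L$ be the set of variables $u$ for which \eqref{eq:Solve} holds for some $f\in\fp$, some $h\notin\fp$ and some $q$. Let $C\subseteq A$ be the polynomial ring over $R$ in the variables outside $L$.

\smallskip\noindent\emph{Step 1: the variables outside $L$ are independent modulo $\fp$.}
Suppose that $\fp\cap C$ contains a nonzero element $f$, and choose one of least total degree. Then $f\notin R$. Take $u,q,h$ from Lemma~\ref{lm:Leading}. The element $h\in C$ is nonzero and has smaller degree than $f$, so $h\notin\fp$. Hence $u\in L$. But $u$ occurs in $f\in C$, a contradiction. Thus $\fp\cap C=0$.

\smallskip\noindent\emph{Step 2: almost all variables in $L$ can be eliminated.}
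By Dickson's lemma, there are $u_1,\ldots,u_k\in L$ with $L\subseteq\Theta u_1\cup\cdots\cup\Theta u_k$. Let $f_i,h_i,q_i$ witness that $u_i\in L$, and put
\[
J:=\gen{f_1,\ldots,f_k}\subseteq\fp,\qquad H:=h_1\cdots h_k\notin\fp.
\]
By \eqref{eq:Solve}, there is a finite set $E\subseteq L$ such that every $v\in L\setminus E$ satisfies
\begin{equation}\label{eq:Eliminate}
h_iv^{q_i}\in J+A_{<v}\qquad\text{for some }i.
\end{equation}
Enlarge $E$ so that $h_1,\ldots,h_k\in C[E]$.

Consider the elements of $(A/J)[1/H]$ whose $q$-th power, for some $q$, lies in the image of $C[E][1/H]$. They form an $R$-subalgebra $B$, and $z^q\in B$ implies $z\in B$. This subalgebra contains every $1/h_i$ and every variable outside $L\setminus E$. By \eqref{eq:Eliminate} and induction along the order of the variables, it contains all variables. So for every $g\in\fp$ there are exponents $N,q$ and an element $b\in C[E]$ with
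\begin{equation}\label{eq:Reduce}
H^Ng^q-b\in J.
\end{equation}
Since $J\subseteq\fp$, we have $b\in\fp\cap C[E]$.

\smallskip\noindent\emph{Step 3: the finitely many remaining variables.}
Regard $C[E]$ as a polynomial ring in the variables $E$ with coefficients in $C$, and fix a monomial order. By Dickson's lemma, there are nonzero $g_1,\ldots,g_l\in\fp\cap C[E]$ such that the leading monomial of any nonzero $b\in\fp\cap C[E]$ is divisible by that of some $g_j$. Let $c\in C$ be the product of the leading coefficients of the $g_j$. Then $c\neq0$, so $c\notin\fp$ by Step~1.

For $b$ as above, we can cancel the leading term of $cb$ by subtracting a multiple of some $g_j$, and the result lies in $\fp\cap C[E]$ again. By induction on the leading monomial, $c^{N'}b\in(g_1,\ldots,g_l)$ for some $N'$.

Put $F:=\{f_1,\ldots,f_k,g_1,\ldots,g_l\}$. By \eqref{eq:Reduce}, every $g\in\fp$ satisfies $c^{N'}H^Ng^q\in\gen F$ for suitable exponents. As $\gen F$ is radical, $cHg\in\gen F$. So $h:=cH$ works.
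\end{proof}

\subsection{Proof of Theorem~\ref{thm:Basis}}\label{ssec:ProofBasis}
Now let $R$ and $M$ be as in the theorem. A surjection from a finitely generated free $R[e_1,\ldots,e_d]$-module onto $M$ induces a surjection of symmetric algebras that commutes with $\sigma$. Preimages of radical stable ideals are radical and stable. So we may assume that $M$ is free.

We check the assumption of Lemma~\ref{lm:Criterion}. Let $\fp\subseteq A$ be a stable prime, and put $\fr:=\fp\cap R$. Since $\Spec(R)$ is Noetherian, $\fr$ is the radical of the ideal generated by a finite set $F_0$. Apply Proposition~\ref{prop:Prime} over the domain $R/\fr$ to the stable prime $\fp/\fr A$ of
\[
A/\fr A=\Sym_{R/\fr}(M/\fr M),
\]
and lift the resulting data to a finite set $F\subseteq\fp$ and an element $h\notin\fp$. The ideal $\gen{F_0\cup F}$ contains $\fr A$. So its image in $A/\fr A$ is radical and stable, and hence contains the image of $h\fp$. Therefore $h\fp\subseteq\gen{F_0\cup F}$. \qed

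\section{Proof of the main theorem}\label{sec:Proof}

Let $P\colon\fgfModR\to\fgModR$ have degree at most $d$, where $d\geq1$. Fix generators $z_1,\ldots,z_m$ of the $R$-module $P(R^d)$.

\subsection{A finitely generated module}
Let $R[y]$ be the polynomial ring in variables $y_{k,c}$, where $k\geq0$ and $1\leq c\leq d$. Let $W\subseteq R[y]$ be the $R$-module of polynomials of degree at most $d$. The substitution
\[
\tau\colon y_{k,c}\mapsto y_{k,c}+sy_{k+1,c}
\]
defines $R$-linear maps $e_1,\ldots,e_d\colon W\to W$ by $\tau(w)=w+(e_1w)s+\cdots+(e_dw)s^d$.

\begin{lm}\label{lm:Finite}
The maps $e_j$ commute, and $W$ is a finitely generated $R[e_1,\ldots,e_d]$-module.
\end{lm}

\begin{proof}
For $0\leq r\leq d$ and $c_1,\ldots,c_r\in\{1,\ldots,d\}$, consider the $R$-linear map
\[
R[t_1,\ldots,t_r]\to W,\qquad t_1^{k_1}\cdots t_r^{k_r}\mapsto y_{k_1,c_1}\cdots y_{k_r,c_r}.
\]
The images of these finitely many maps span $W$. Under each of them, multiplication by $\prod_i(1+st_i)$ corresponds to $\tau$. So multiplication by the $j$-th elementary symmetric polynomial, which is zero for $j>r$, corresponds to $e_j$. Hence the $e_j$ commute. Each $t_i$ is a root of the monic polynomial $(T-t_1)\cdots(T-t_r)$. So the monomials with all exponents less than $r$ generate $R[t_1,\ldots,t_r]$ as a module over the ring generated by the elementary symmetric polynomials.
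\end{proof}

From now on, $M:=W^m$ and $A:=\Sym_R(M)$, with $\sigma$ as in \eqref{eq:Sigma}. Thus $\sigma$ acts on $M$ by applying $\tau$ in each component. Note that the multiplication in $A$ is unrelated to that in $R[y]$.

\subsection{A universal point}
Let $Y_n$ be the $n\times d$ matrix $(y_{k,c})_{0\leq k<n,\,1\leq c\leq d}$. By (P2), we may define
\[
\omega_n:=\big(P(Y_n)z_1,\ldots,P(Y_n)z_m\big)\in M\otimes P(R^n)\subseteq A\otimes P(R^n).
\]
No flatness is needed here, because $W$ is a direct summand of $R[y]$ and $M$ is a direct summand of $A$. For an $R$-algebra $D$, we identify $R$-linear maps $\ell\colon M\to D$ with $R$-algebra homomorphisms $\ell\colon A\to D$, and we write
\[
\omega_n(\ell):=(\ell\otimes\id)(\omega_n)\in D\otimes P(R^n).
\]

\begin{lm}\label{lm:Surjective}
Every element of $D\otimes P(R^n)$ is of the form $\omega_n(\ell)$.
\end{lm}

\begin{proof}
The map $\ell\mapsto\omega_n(\ell)$ is $D$-linear on $\Hom_R(M,D)$. Its image contains $1\otimes P(\phi)z_i$ for every $n\times d$ matrix $\phi$ over $R$: let $\ell$ project to the $i$-th copy of $W$, and then specialise $Y_n$ to $\phi$ and the other variables to zero. So it suffices to show that $P(R^n)$ is spanned by the images of the maps $P(\phi)\colon P(R^d)\to P(R^n)$.

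For $n\leq d$, take for $\phi$ a split surjection. Now let $n>d$ and $z\in P(R^n)$. By (P2), every monomial in $P(\diag(t_1,\ldots,t_n))z$ misses some $t_i$, so that
\[
\sum_{\epsilon\in\{0,1\}^n}(-1)^{\epsilon_1+\cdots+\epsilon_n}P(\diag(\epsilon))z=0.
\]
The term with $\epsilon=(1,\ldots,1)$ is $\pm z$. In every other term, $\diag(\epsilon)$ factors through $R^{n-1}$. So we are done by induction on $n$.
\end{proof}

We need two relations among the $\omega_n$. Let $T_n$ be the $n\times(n+1)$ matrix with $1$ on the diagonal, $s$ directly above it, and zeros elsewhere. Let $\mathbf 1_{N,n}$ be the $N\times n$ matrix with $1$ on the diagonal and zeros elsewhere. Let $\rho_n$ be the substitution that sets $y_{k,c}=0$ for all $k\geq n$; it acts componentwise on $M$. Then $\tau(Y_n)=T_nY_{n+1}$ and $\rho_n(Y_N)=\mathbf 1_{N,n}Y_n$ for all $n$ and $N$. By (P1),
\begin{equation}\label{eq:Relations}
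(\sigma\otimes\id)(\omega_n)=P(T_n)\,\omega_{n+1},\qquad
(\rho_n\otimes\id)(\omega_N)=P(\mathbf 1_{N,n})\,\omega_n.
\end{equation}
Here $P(T_n)$ and $P(\mathbf 1_{N,n})$ are defined over $R[s]$ and $R$, respectively, and are tensored with the identity on $M$.

\subsection{The ideal of a closed subset}
Let $X$ be a closed subset of $\bA_P$. Call an $R$-algebra homomorphism $\ell$ from $A$ to an $R$-domain $D$ an \emph{$X$-point} if $\omega_n(\ell)\in X(R^n)(D)$ for all $n$. Let $I_X\subseteq A$ be the intersection of the kernels of all $X$-points. This is a radical ideal, and $X\supseteq X'$ implies $I_X\subseteq I_{X'}$.

\begin{prop}\label{prop:Ideal}
The ideal $I_X$ is stable, and for all $n$ and all $R$-domains $D$ we have
\[
X(R^n)(D)=\{\omega_n(\ell)\mid \ell\colon A\to D,\ \ell(I_X)=0\}.
\]
In particular, $I_X$ determines $X$.
\end{prop}

\begin{proof}
Let $\ell\colon A\to D$ be an $X$-point. Let $\ell'\colon A\to D[s]$ be $\sigma$ followed by coefficientwise application of $\ell$. The ring $D[s]$ is an $R$-domain, and $\omega_{n+1}(\ell)$ still satisfies the equations of $X$ over $D[s]$. So by \eqref{eq:Relations},
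\[
\omega_n(\ell')=P(T_n)\,\omega_{n+1}(\ell)\in X(R^n)(D[s])\qquad\text{for all }n.
\]
Thus $\ell'$ is an $X$-point, and $\ell$ kills all coefficients of $\sigma(g)$ for all $g\in I_X$. As $\ell$ was arbitrary, $I_X$ is stable.

Let $S_n$ be as in Definition~\ref{de:Closed}. For $f\in S_n$ and any homomorphism $\ell\colon A\to D$, naturality gives $\ell(f_A(\omega_n))=f_D(\omega_n(\ell))$. Applied to $X$-points, this shows that $f_A(\omega_n)\in I_X$. Applied to any $\ell$ that kills $I_X$, it then shows that $\omega_n(\ell)\in X(R^n)(D)$.

Conversely, let $z\in X(R^n)(D)$. By Lemma~\ref{lm:Surjective}, $z=\omega_n(\ell)$ for some linear map $\ell\colon M\to D$. By \eqref{eq:Relations},
\[
\omega_N(\ell\circ\rho_n)=P(\mathbf 1_{N,n})z\in X(R^N)(D)\qquad\text{for all }N.
\]
So $\ell\circ\rho_n$ is an $X$-point. It therefore kills $I_X$, and $\omega_n(\ell\circ\rho_n)=z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
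By Proposition~\ref{prop:Ideal}, a chain $X_1\supseteq X_2\supseteq\cdots$ of closed subsets of $\bA_P$ gives a chain $I_{X_1}\subseteq I_{X_2}\subseteq\cdots$ of radical stable ideals in $A$. The latter stabilises by Lemma~\ref{lm:Finite} and Theorem~\ref{thm:Basis}. Since $I_{X_i}$ determines $X_i$, so does the former.
\end{proof}

\subsection{Two by-products}

\begin{re}
Condition (2) of Definition~\ref{de:Closed} was used only for the matrices $T_n$ and $\mathbf 1_{N,n}$. So Theorem~\ref{thm:Main} remains true if that condition is imposed only for matrices that vanish below the diagonal. This admits more subsets: for $P(V)=V$, the first coordinate axis is one.
\end{re}

We also recover the additional assertion that is part of the induction hypothesis in \cite[\S6.2]{bdd}.

\begin{cor}
Let $R$ be a domain with Noetherian spectrum and fraction field $K$, and let $X\subseteq\bA_P$ be closed. Then some nonzero $r\in R$ has the following property for all $n$. If a polynomial law $f\colon P(R^n)\to R$ vanishes on $X(R^n)(\overline K)$, then it vanishes on $X(R^n)(D)$ for every $R$-domain $D$ in which $r\neq0$.
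\end{cor}

\begin{proof}
By Lemma~\ref{lm:Colon} and Theorem~\ref{thm:Basis}, the directed family of ideals $(I_X:r)$, for $r\in R\setminus\{0\}$, has a largest member. Choose $r$ accordingly. By the Nullstellensatz in the finite-dimensional space $K\otimes P(R^n)$, the law $f$ vanishes on $X(R^n)(K')$ for every field $K'\supseteq K$. So $f_A(\omega_n)$ lies in every prime ideal of the reduced ring $K\otimes(A/I_X)$, and is zero there. Hence $f_A(\omega_n)\in(I_X:r')\subseteq(I_X:r)$ for some nonzero $r'\in R$. By Proposition~\ref{prop:Ideal}, $rf$ vanishes on $X(R^n)(D)$ for all $D$.
\end{proof}

\end{document}
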